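\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Localization up to the summability threshold]{Anderson localization up to the summability threshold for long-range hopping and Cauchy disorder}
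\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Anderson model on $\Z^d$ with long-range hopping and a potential that contains an independent Cauchy summand. Resonance counting predicts that strong disorder localizes when the hopping is summable, while the fractional moment method needs a power to spare. We close this gap in every dimension: the spectrum is pure point at strong disorder for all stationary hoppings with a summable decreasing majorant, with arbitrary signs and no logarithmic moment. We also bound the probability of escape to a given distance, and show that no non-summable majorant has this property. The proof splits the transmission through an annulus into long jumps, which are counted in the Hilbert--Schmidt norm, and a remainder, which is superlinear in the transmission at the previous scale.
\end{abstract}

\maketitle

\section{Introduction}

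We consider the random operator
\begin{equation}\label{eq:H}
 H = T + W + \lambda\omega \qquad \text{on } \ell^2(\Z^d),\quad d\ge1 .
\end{equation}
Here $\lambda>0$, and $\omega=(\omega_x)$ is a family of independent standard Cauchy variables, acting by multiplication. The hopping $T$ is a self-adjoint matrix with zero diagonal, and $W$ is a real potential. The pair $(T,W)$ may be random. It is independent of $\omega$, its law is invariant under translations, and
\[
 |T(x,y)|\le h(x-y)
\]
for a deterministic even function $h$ with $h(0)=0$. When $T$ is a convolution and $W=0$, this is the Lloyd model \cite{Lloyd}. We write $|x|$ for the maximum norm and $G(z)=(H-z)^{-1}$.

The question of how slowly $T$ may decay without destroying localization is as old as the model. Anderson \cite{Anderson} required decay faster than $|x|^{-3}$ in three dimensions, and Levitov \cite{Levitov90,Levitov99} analysed the threshold by counting resonances. Two sites $0$ and $x$ are resonant if their potentials differ by less than $|T(0,x)|$, which has probability of order $|T(0,x)|/\lambda$. For hopping of size $g(|x|)$, with $g$ decreasing, one therefore expects localization at strong disorder if
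\begin{equation}\label{eq:levitov}
 \sum_{x\ne0} g(|x|)<\infty ,
\end{equation}
and its failure otherwise, unless special cancellations occur. Logarithmically corrected profiles near this threshold have been used to model critical localization \cite{CGGL}.

The fundamental rigorous result is due to Aizenman and Molchanov \cite{AM}; see also \cite{AW-book}. For regular single-site laws, it gives localization at strong disorder under the condition
\begin{equation}\label{eq:AM}
 \sum_{x} h(x)^s<\infty\qquad\text{for some } s<1 .
\end{equation}
Long-range hopping has since been studied by multiscale analysis \cite{Shi,SWY}, through self-avoiding walk expansions \cite{DMR}, and in one dimension at arbitrary disorder \cite{JM,JS1}. Most recently, Jiang and Shi \cite{JS2} considered hopping $|x|^{-r}$, $r\ge d/\rho$, and single-site laws that are H\"older continuous of order $\rho$. At the endpoint $r=d/\rho$ they strengthen the H\"older condition by a logarithm, so that the resonance count converges. For $\rho=1$, no probability law satisfies such a strengthened condition.

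Thus, for laws with a density, the range between \eqref{eq:levitov} and \eqref{eq:AM} has remained open, as far as we know. It contains all the profiles $g(r)=r^{-d}\log^{-\gamma}(e+r)$ with $\gamma>1$. The obstacle is more than the use of a fractional moment. If $\gamma\le2$, the three-series theorem gives $\sum_x g(|x|)/|\lambda\omega_x-E|=\infty$ almost surely. So already the first term of the expansion in powers of $T$ is not in $\ell^1$.

In this paper we prove that \eqref{eq:levitov} is the exact condition for the model \eqref{eq:H}. Monotonicity of the profile can be replaced by a weaker requirement. Put
\begin{equation}\label{eq:hk}
 h_k=\Bigl(2^{kd}\sum_{|x|\ge2^k}h(x)^2\Bigr)^{1/2},\qquad
 \|h\|_*=\sum_{k\ge0}h_k,\qquad
 \eps(R)=\sum_{k\ge0}\min\{1,2^k/R\}\,h_k .
\end{equation}
If $h(x)=g(|x|)$ for $x\neq0$, with $g$ nonincreasing, then $\|h\|_*$ is comparable to the sum in \eqref{eq:levitov}. If $\|h\|_*<\infty$, then $\eps(R)\to0$ as $R\to\infty$. Let $m(E)$ be the distance from $E+i\lambda$ to the support of the law of $W(0)$. Note that $m(E)\ge\lambda$.

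\begin{theorem}\label{thm:main}
There are constants $c_d$ and $C_d$, depending only on $d$, with the following property. Suppose that $\|h\|_*<\infty$, and let
\[
 \mathcal I=\{E\in\R: m(E)>c_d\|h\|_*\}.
\]
Then $H$ almost surely has pure point spectrum in $\mathcal I$. In particular, the whole spectrum is pure point if $\lambda>c_d\|h\|_*$. Moreover, for $E\in\mathcal I$, $0<\eta\le\lambda$ and $R\ge2$,
\begin{equation}\label{eq:main}
 \eta\sum_{|y|\ge R}\ex\,|G(E+i\eta)(y,0)|^2\le \frac{C_d\,\eps(R)}{\lambda\, m(E)} .
\end{equation}
\end{theorem}

\begin{remark}
No regularity of $W$ is needed. If $W$ is bounded, then $\mathcal I$ contains all sufficiently large $|E|$, however small $\lambda$ is.
\end{remark}

The proof follows the conductance of an annulus from scale to scale, in the spirit of the scaling theory of \cite{AALR}. By Lloyd's identity, averaging the resolvent over $\omega_x$ turns $x$ into an absorbing site. We do this in a middle layer of the annulus. What still crosses the layer is carried by long jumps. Its Hilbert--Schmidt norm is estimated by a volume count, and no sum of absolute values over the random medium appears. Restoring the disorder in the layer adds a term that involves the conductances of both sides. This gives an inequality of the form
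\[
 q(4L)\le C\bigl(q(L)^{4/3}+\sigma(L)\bigr),
\]
where $\sigma$ accounts for the long jumps. Inequalities of this shape were used by Gou\'er\'e \cite{Gouere} to reach the optimal moment condition in Boolean percolation. Absorbing sites play the role of B\"uttiker's probes \cite{Buttiker}, and the passage from \eqref{eq:main} to pure point spectrum goes back to Graf \cite{Graf}. For other recent work on the structure of Cauchy potentials, see Sabot \cite{Sabot}.

The estimate \eqref{eq:main} has the following dynamical meaning.

\begin{corollary}[Escape probability]\label{cor:escape}
Under the assumptions of Theorem~\ref{thm:main}, for every compact interval $J\subset\mathcal I$ and $R\ge2$,
\[
 \ex\lim_{t\to\infty}\frac1t\int_0^t\bigl\|\ind_{\{|x|\ge R\}}e^{-isH}\ind_J(H)\delta_0\bigr\|^2ds\le \frac{C_d\,|J|\,\eps(R)}{\lambda^2}.
\]
\end{corollary}

The next result says that the threshold is exact. The new content is the implication from (a) to (b). The converse is an application of the resonance method of Aizenman and Warzel \cite{AW-res} and the criterion of Simon and Wolff \cite{SW}.

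\begin{theorem}\label{thm:sharp}
For a nonincreasing function $g:\{1,2,\dots\}\to[0,\infty)$, the following are equivalent.
\begin{itemize}
\item[(a)] The series \eqref{eq:levitov} converges.
\item[(b)] For every bounded stationary hopping with $|T(x,y)|\le g(|x-y|)$ and all large $\lambda$, the operator $T+\lambda\omega$ almost surely has pure point spectrum.
\end{itemize}
If \textup{(a)} fails, there is such a hopping for which, for every $\lambda>0$ and every open interval $J\neq\emptyset$, the operator $T+\lambda\omega$ has continuous spectrum in $J$ with positive probability.
\end{theorem}

\subsection{Toward general single-site laws}
Theorem~\ref{thm:main} requires a Cauchy summand in the potential. It is used in Lemmas~\ref{lem:second} and~\ref{lem:weak}, whose constants do not depend on the number of sites averaged. We expect the theorem to hold for uniform and Gaussian potentials as well, but we do not prove this.

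\subsection{Organization of the paper}
Section~\ref{sec:prelim} introduces absorbing sites and conductances. Theorem~\ref{thm:main} and Corollary~\ref{cor:escape} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{The hopping}
The shell $\{2^k\le|x|<2^{k+1}\}$ has at most $4^d2^{kd}$ points. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:l1}
 \|T\|\le\|h\|_1\le2^d\|h\|_* .
\end{equation}
When this is finite, $H$ is self-adjoint and the finitely supported vectors form a core. If $h(x)=g(|x|)$ for $x\ne0$, with $g$ nonincreasing, the same count gives
\begin{equation}\label{eq:monotone}
 h_k\le2^d\sum_{j\ge k}2^{(k-j)d/2}\,2^{jd}g(2^j).
\end{equation}
By Cauchy condensation, $\sum_{j\ge0}2^{jd}g(2^j)$ is comparable to the sum in \eqref{eq:levitov}. Hence so is $\|h\|_*$.

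\subsection{Assumptions}
Theorem~\ref{thm:main} is invariant under division of $H$ by $\lambda$, so until the end of Section~\ref{sec:main} we take $\lambda=1$. We fix $z=E+i\eta$ with $E\in\mathcal I$ and $0<\eta\le1$, and write $m=m(E)\ge1$. We take $c_d\ge2^{d+1}$, so that $\|h\|_1\le m/2$.

Until the proof of Theorem~\ref{thm:main} itself, we also fix a realization of $(T,W)$ and average only over $\omega$. All that is used about this realization is that $|T(x,y)|\le h(x-y)$ and $|W(x)-E-i|\ge m$ for all $x,y$.

\subsection{Absorbing sites}
For a finite set $\Lambda\subset\Z^d$, let
\[
 G^\Lambda=\bigl(T+W+\omega\ind_\Lambda-i\ind_{\Lambda^c}-z\bigr)^{-1}.
\]
The sites of $\Lambda$ are disordered and the others are absorbing. We have $\|G^\Lambda\|\le1/\eta$, and $G^\Lambda$ depends only on $(\omega_x)_{x\in\Lambda}$. The resolvent identity gives
\begin{equation}\label{eq:ward}
 \im G^\Lambda=(G^\Lambda)^*(\eta+\ind_{\Lambda^c})G^\Lambda=G^\Lambda(\eta+\ind_{\Lambda^c})(G^\Lambda)^* .
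\end{equation}
If $S$ is disjoint from $\Lambda$, then $G_S=\ind_SG^\Lambda\ind_S$ satisfies $G_S^*G_S\le\im G_S$, and so
\begin{equation}\label{eq:open}
 \|\ind_SG^\Lambda\ind_S\|\le1 .
\end{equation}

We write $\ex_S$ and $\pr_S$ for averaging over $(\omega_x)_{x\in S}$ alone. The resolvent is a bounded holomorphic function of the value of the potential at one site, on the closed lower half-plane. The Cauchy law is the harmonic measure of this half-plane at $-i$. Averaging one site at a time, we obtain Lloyd's identity
\begin{equation}\label{eq:lloyd}
 \ex_S\,G^{\Lambda\cup S}=G^\Lambda\qquad\text{for finite $S$ disjoint from $\Lambda$.}
\end{equation}
Finally, $G^\Lambda\to G(z)$ strongly as $\Lambda\uparrow\Z^d$. Indeed, these operators are uniformly bounded, and for finitely supported $\psi$ we have $G^\Lambda(H-z)\psi=\psi$ once $\Lambda$ contains the support of $\psi$.

\subsection{Conductances}
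For pairwise disjoint sets $I,O,\Lambda$, with $I$ and $\Lambda$ finite, define
\[
 \kappa_\Lambda(I,O)=\hs{\ind_IG^\Lambda\ind_O}.
\]
Up to a constant factor, $\kappa_\Lambda(I,O)^2$ is the conductance between $I$ and $O$ in the form of Fisher and Lee \cite{FL}. It increases with $I$ and with $O$.

A cube of side $L$ is a translate of $\{0,\dots,L-1\}^d$. For a cube $Q$, let $Q^{(r)}=\{x:\dist(x,Q)\le r\}$. Write $[a]=\min\{a,1\}$. The quantity that we renormalize is
\begin{equation}\label{eq:q}
 q(L)=\sup_{Q,\Lambda}\ \ex\bigl[\kappa_\Lambda\bigl(Q,(Q^{(L)})^c\bigr)\bigr],
\end{equation}
where $Q$ runs over all cubes of side $L$, and $\Lambda$ over all subsets of $Q^{(L)}\setminus Q$. Here and below, square brackets after $\ex$ always denote truncation at $1$.

\subsection{Notation}
In Section~\ref{sec:main}, the letters $C,C_1$ denote constants that depend only on $d$, and $C$ may change between occurrences. We put $w_R(L)=\min\{1,L/R\}$.

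\section{Summable hopping}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Section~\ref{sec:long} estimates the long jumps when all sites are absorbing. Sections~\ref{sec:second} and~\ref{sec:weak} give two bounds for the effect of restoring the disorder on a finite set, one in $L^2$ and one in weak $L^1$. In Section~\ref{sec:renorm} we combine them to show that $q(4^k)$ is summable. In Section~\ref{sec:escape} we remove the absorption and conclude.

\subsection{Long jumps}\label{sec:long}
Let
\[
 r=\sum_{n\ge1}(h/m)^{*n},\qquad \sigma(L)=L^{d/2}\,\|r\ind_{\{|x|\ge L\}}\|_2 .
\]
Since $|W(x)-z-i|\ge m\ge1$, the Neumann series in $T$ gives
\begin{equation}\label{eq:free}
 |G^\emptyset(x,y)|\le r(x-y)\qquad\text{for } x\ne y .
\end{equation}

\begin{lemma}\label{lem:sigma}
For every $R\ge1$,
\[
 \sum_{l\ge0}w_R(2^l)\,\sigma(2^l)\le C\eps(R)/m .
\]
In particular, $\sum_{l\ge0}\sigma(2^l)\le C\|h\|_*/m$.
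\end{lemma}

\begin{proof}
Let $\tau(s)=\|h\ind_{\{|x|\ge s\}}\|_2$ for $s>0$. If $n$ steps add up to a vector of length at least $L$, then one of them has length at least $L/n$. By Young's inequality and $\|h\|_1\le m/2$,
\[
 \sigma(L)\le\frac1m\sum_{n\ge1}n\,2^{1-n}L^{d/2}\tau(L/n).
\]
Put $h_k=2^{kd/2}\tau(2^k)$ for all integers $k$. This agrees with \eqref{eq:hk} for $k\ge0$, and $h_k=2^{kd/2}h_0$ for $k<0$. Therefore $\sum_{k\in\Z}w_R(2^k)h_k\le4\eps(R)$. If $n\le2^p<2n$, then
\[
 w_R(2^l)\,2^{ld/2}\tau(2^l/n)\le(2n)^{1+d/2}\,w_R(2^{l-p})\,h_{l-p}.
\]
Sum over $l$, and then over $n$. The last assertion is the case $R=1$.
\end{proof}

\subsection{A second moment identity}\label{sec:second}
In this subsection and the next, $\Lambda$ and $S$ are disjoint finite sets, and
\[
 \Delta=G^{\Lambda\cup S}-G^\Lambda .
\]
By \eqref{eq:lloyd}, $\ex_S\Delta=0$. Hence, for any sets $I$ and $O$ with $I$ finite,
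\begin{equation}\label{eq:orth}
 \ex_S\hs{\ind_IG^{\Lambda\cup S}\ind_O}^2=\hs{\ind_IG^\Lambda\ind_O}^2+\ex_S\hs{\ind_I\Delta\ind_O}^2 .
\end{equation}

\begin{lemma}\label{lem:second}
Let $\Gamma=\eta+\ind_{(\Lambda\cup S)^c}$. Then
\begin{equation}\label{eq:flux}
 \ex_S(\Delta^*\Gamma\Delta)=(G^\Lambda)^*\ind_SG^\Lambda,\qquad
 \ex_S(\Delta\Gamma\Delta^*)=G^\Lambda\ind_S(G^\Lambda)^* .
\end{equation}
If $I,O,\Lambda,S$ are pairwise disjoint and $I$ is finite, then
\begin{align}
 \ex_S\hs{\ind_I\Delta\ind_O}^2&\le\min\{\kappa_\Lambda(S,O),\,\kappa_\Lambda(I,S)\}^2,\label{eq:delta}\\
 \ex_S\,\kappa_{\Lambda\cup S}(I,O)^2&\le\min\{\kappa_\Lambda(I\cup S,O),\,\kappa_\Lambda(I,O\cup S)\}^2.\label{eq:mono}
\end{align}
\end{lemma}

\begin{proof}
By $\ex_S\Delta=0$, \eqref{eq:ward} and \eqref{eq:lloyd},
\[
 \ex_S(\Delta^*\Gamma\Delta)=\ex_S\im G^{\Lambda\cup S}-(G^\Lambda)^*\Gamma G^\Lambda
 =(G^\Lambda)^*(\eta+\ind_{\Lambda^c}-\Gamma)G^\Lambda .
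\]
This is the first identity in \eqref{eq:flux}. The second follows in the same way from the other half of \eqref{eq:ward}.

Now $\Gamma\ge\ind_I$ and $\Gamma\ge\ind_O$. Taking the trace of the first identity over $O$, and that of the second over $I$, we get \eqref{eq:delta}. Together with \eqref{eq:orth}, this gives \eqref{eq:mono}.
\end{proof}

Inequality \eqref{eq:mono} allows us to absorb a disordered set into either of the two terminals. By Jensen's inequality, it remains true when every $\kappa$ is replaced by $[\kappa]$, with or without the squares.

\subsection{A weak type inequality}\label{sec:weak}
Weak $L^1$ bounds in the Hilbert--Schmidt norm are a known tool in localization theory \cite{AENSS}. The version that we need has an absolute constant.

\begin{lemma}\label{lem:weak}
For any sets $I$ and $O$ with $I$ finite, not necessarily disjoint from $S$, and any $t>0$,
\[
 \pr_S\bigl(\hs{\ind_I\Delta\ind_O}>t\bigr)\le\frac{512}{t}\,\hs{\ind_IG^\Lambda\ind_S}\,\hs{\ind_SG^\Lambda\ind_O}.
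\]
\end{lemma}

\begin{proof}
We may assume that $S$ is nonempty. On the finite-dimensional space $\ell^2(S)$, let
\[
 G_S=\ind_SG^\Lambda\ind_S,\qquad K=1+2iG_S,\qquad U=\operatorname{diag}\Bigl(\frac{\omega_x-i}{\omega_x+i}\Bigr).
\]
By \eqref{eq:ward},
\[
 K^*K=1-4\im G_S+4G_S^*G_S\le1-4\eta\,\ind_S(G^\Lambda)^*G^\Lambda\ind_S ,
\]
so $\|K\|<1$. Passing from $\Lambda$ to $\Lambda\cup S$ adds the potential $\omega+i$ on $S$, whose inverse is $(1-U)/(2i)$. The formula for finite rank perturbations gives
\[
 \Delta=-G^\Lambda\ind_S\,\Theta\,\ind_SG^\Lambda,\qquad
 \Theta=\Bigl(\frac{1-U}{2i}+G_S\Bigr)^{-1}=-2i\,(1-U^*K)^{-1}U^* .
\]
The diagonal entries of $U$ are independent and uniform on the unit circle. So the law of $U^*$ does not change if we multiply it by an independent uniform phase $\zeta$. We fix $U$, put $M=U^*K$, and average over $\zeta$.

For a vector $\ph$, the function $f(\zeta)=\langle\ph,(1-\zeta M)^{-1}\ph\rangle$ is holomorphic near the closed unit disc. It satisfies $\re f\ge0$ and $f(0)=\|\ph\|^2$. The harmonic function $\re\bigl(f/(f+t)\bigr)$ is nonnegative, and it is at least $1/2$ where $|f|\ge t$. By the mean value property,
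\[
 \pr(|f(\zeta)|\ge t)\le2\|\ph\|^2/t .
\]
For unit vectors $a$ and $b$, apply this to the four vectors $a+i^jU^*b$, whose squared norms add up to $8$. By polarization and homogeneity, we obtain
\begin{equation}\label{eq:scalar}
 \pr_S(|\langle a,\Theta b\rangle|>t)\le32\,\|a\|\,\|b\|/t\qquad\text{for all } a,b\in\ell^2(S).
\end{equation}

Let $A=\ind_IG^\Lambda\ind_S$ and $B=\ind_SG^\Lambda\ind_O$. Let $\gamma$ and $\gamma'$ be independent standard complex Gaussian vectors in the ranges of $A$ and $B^*$, which have finite dimension. For a fixed matrix $F$ between these spaces, $\xi=\langle\gamma,F\gamma'\rangle$ satisfies $\ex|\xi|^2=\hs F^2$ and $\ex|\xi|^4\le4\hs F^4$. The Paley--Zygmund inequality gives $\pr(|\xi|\ge\hs F/2)\ge1/8$. Taking $F=A\Theta B$ and using \eqref{eq:scalar}, we find
\[
 \pr_S(\hs{A\Theta B}>t)\le8\,\pr\bigl(|\langle A^*\gamma,\Theta B\gamma'\rangle|>t/2\bigr)
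 \le\frac{512}{t}\,\ex\|A^*\gamma\|\;\ex\|B\gamma'\| .
\]
The last two expectations are at most $\hs A$ and $\hs B$.
\end{proof}

\subsection{Renormalization}\label{sec:renorm}

\begin{lemma}\label{lem:cover}
Let $Q$ be a cube of side $nL$, and let $\dist(Q,O)>L$. If $\Lambda$ is finite and disjoint from $Q\cup O$, then
\[
 \ex[\kappa_\Lambda(Q,O)]\le n^dq(L).
\]
\end{lemma}

\begin{proof}
Divide $Q$ into $n^d$ cubes $Q_j$ of side $L$. Then $[\kappa_\Lambda(Q,O)]\le\sum_j[\kappa_\Lambda(Q_j,O)]$. Let $\Lambda_j=\Lambda\cap Q_j^{(L)}$. Both $O$ and $\Lambda\setminus\Lambda_j$ lie outside $Q_j^{(L)}$. By \eqref{eq:mono} with $S=\Lambda\setminus\Lambda_j$,
\[
 \ex[\kappa_\Lambda(Q_j,O)]\le\ex\bigl[\kappa_{\Lambda_j}\bigl(Q_j,(Q_j^{(L)})^c\bigr)\bigr]\le q(L).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:recursion}
We have $q(1)\le\sigma(1)$. There is $C_1\ge1$ such that for all integers $L\ge1$,
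\[
 q(4L)\le C_1\bigl(q(L)^{4/3}+\sigma(L)\bigr).
\]
\end{lemma}

\begin{proof}
For a single site $x$, inequalities \eqref{eq:mono} and \eqref{eq:free} give
\[
 \ex\,\kappa_\Lambda(\{x\},O)^2\le\kappa_\emptyset(\{x\},O\cup\Lambda)^2\le\sigma(1)^2 .
\]
This proves the first assertion.

Now let $Q$ have side $4L$, let $O=(Q^{(4L)})^c$, and let $\Lambda\subset Q^{(4L)}\setminus Q$. Split $\Lambda$ into three layers:
\[
 \Lambda_1=\Lambda\cap Q^{(L)},\qquad S=\Lambda\cap(Q^{(2L)}\setminus Q^{(L)}),\qquad \Lambda_2=\Lambda\setminus Q^{(2L)} .
\]
Put $\Lambda'=\Lambda_1\cup\Lambda_2$, so that the middle layer is absorbing for $G^{\Lambda'}$. Define
\[
 X=\kappa_{\Lambda'}(Q,S),\qquad Y=\kappa_{\Lambda'}(S,O),\qquad Z=\kappa_{\Lambda'}(Q,O),\qquad
 D=\hs{\ind_Q(G^\Lambda-G^{\Lambda'})\ind_O}.
\]
Then $[\kappa_\Lambda(Q,O)]\le Z+[D]$.

\textbf{Step 1:} The long jumps.

Apply \eqref{eq:mono} twice, absorbing $\Lambda_1$ into $Q$ and then $\Lambda_2$ into $O$. This gives
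\[
 \ex Z^2\le\ex\,\kappa_{\Lambda_2}(Q\cup\Lambda_1,O)^2\le\kappa_\emptyset(Q\cup\Lambda_1,O\cup\Lambda_2)^2 .
\]
The first terminal has at most $(6L)^d$ sites, and the two terminals are at distance greater than $L$. By \eqref{eq:free},
\begin{equation}\label{eq:Z}
 \ex Z\le6^{d/2}\sigma(L).
\end{equation}

\textbf{Step 2:} Restoring the middle layer.

We claim that
\begin{equation}\label{eq:D}
 \ex_S[D]\le192\,([X][Y])^{2/3}.
\end{equation}
If $X\le1$ and $Y\le1$, Lemma~\ref{lem:weak} gives
\[
 \ex_S[D]\le\int_0^1\min\{1,512XY/t\}\,dt\le\int_0^1(512XY/t)^{2/3}dt=192\,(XY)^{2/3}.
\]
Otherwise, \eqref{eq:delta} gives $\ex_S[D]\le[\min\{X,Y\}]=[X][Y]$, and \eqref{eq:D} holds again.

\textbf{Step 3:} Decoupling the two sides.

The variables $X$ and $Y$ are dependent. We compare them with
\[
 a=\bigl[\kappa_{\Lambda_1}\bigl(Q,(Q^{(L)})^c\bigr)\bigr],\qquad b=\bigl[\kappa_{\Lambda_2}(Q^{(2L)},O)\bigr].
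\]
These depend on $\omega$ only through $\Lambda_1$ and $\Lambda_2$, respectively, so they are independent. By Lemma~\ref{lem:cover}, $\ex a\le4^dq(L)$ and $\ex b\le8^dq(L)$. By \eqref{eq:mono},
\[
 \ex_{\Lambda_2}[X]^2\le[\kappa_{\Lambda_1}(Q,S\cup\Lambda_2)]^2\le a^2,\qquad
 \ex_{\Lambda_1}[Y]^2\le[\kappa_{\Lambda_2}(S\cup\Lambda_1,O)]^2\le b^2 .
\]
In particular, $X=0$ almost surely on $\{a=0\}$, and $Y=0$ almost surely on $\{b=0\}$. With the convention $0/0=0$, H\"older's inequality yields
\begin{align*}
 \ex\bigl(([X][Y])^{2/3}\bigr)
 &\le\Bigl(\ex\frac{[X]^2}{a}\Bigr)^{1/3}\Bigl(\ex\frac{[Y]^2}{b}\Bigr)^{1/3}\bigl(\ex(ab)\bigr)^{1/3}\\
 &\le(\ex a\;\ex b)^{2/3}\le Cq(L)^{4/3}.
\end{align*}
Combine this with \eqref{eq:Z} and \eqref{eq:D}, and take the supremum over $Q$ and $\Lambda$.
\end{proof}

\begin{corollary}\label{cor:q}
If $c_d$ is large enough, then for every $R\ge1$,
\[
 \sum_{k\ge0}w_R(4^k)\,q(4^k)\le C\eps(R)/m .
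\]
\end{corollary}

\begin{proof}
Let $\theta=(8C_1)^{-3}$. Since $\|h\|_*/m<1/c_d$, Lemma~\ref{lem:sigma} lets us choose $c_d$ so that $C_1\sigma(4^k)\le\theta/2$ for all $k$. By Lemma~\ref{lem:recursion} and induction, $q(4^k)\le\theta$ for all $k$, and
\[
 q(4^{k+1})\le\tfrac18q(4^k)+C_1\sigma(4^k).
\]
Multiply by $w_R(4^{k+1})\le4w_R(4^k)$ and sum. The partial sums $s_n=\sum_{k\le n}w_R(4^k)q(4^k)$ satisfy
\[
 s_n\le w_R(1)\sigma(1)+\tfrac12s_n+4C_1\sum_{k\ge0}w_R(4^k)\sigma(4^k).
\]
Lemma~\ref{lem:sigma} completes the proof.
\end{proof}

\subsection{Removing the absorption}\label{sec:escape}
The next bound is linear in $q(L)$, with no logarithmic loss. This is what allows us to reach the threshold itself.

\begin{lemma}\label{lem:close}
If $Q$ and $Q'$ are cubes of side $L$ and $\dist(Q,Q')>L$, then
\[
 \eta\,\ex\hs{\ind_QG(z)\ind_{Q'}}^2\le CL^dq(L).
\]
\end{lemma}

\begin{proof}
By strong convergence, it suffices to prove the bound for $G^\Lambda$, where $\Lambda$ is a finite set containing $Q\cup Q'$. Put $N=L^d$, $\Lambda_0=\Lambda\setminus(Q\cup Q')$ and $\Lambda_1=\Lambda_0\cup Q$. Let
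\[
 X_0=\hs{\ind_QG^{\Lambda_0}\ind_{Q'}},\qquad X_1=\hs{\ind_QG^{\Lambda_1}\ind_{Q'}}.
\]
By Lemma~\ref{lem:cover}, $\ex[X_0]\le q(L)$.

We first restore the disorder on $Q$. By \eqref{eq:open}, $\hs{\ind_QG^{\Lambda_0}\ind_Q}\le\sqrt N$. Lemma~\ref{lem:weak} with $S=I=Q$ and $O=Q'$ gives
\[
 \pr_Q(X_1>t)\le1024\sqrt N\,X_0/t
\]
for $t\ge2X_0$. For $0<t<2X_0$ this is trivial. Multiplying by $2t$ and integrating over $(0,\sqrt N)$, we get
\begin{equation}\label{eq:X1}
 \ex_Q\min\{X_1^2,N\}\le\min\{2048NX_0,N\}\le2048N[X_0].
\end{equation}

Next we restore the disorder on $Q'$, and estimate the result in two ways. By \eqref{eq:orth} and the second identity in \eqref{eq:flux}, with $S=Q'$ and $\Gamma\ge\eta$,
\[
 \eta\,\ex_{Q'}\hs{\ind_QG^\Lambda\ind_{Q'}}^2\le\eta X_1^2+X_1^2\le2X_1^2 .
\]
By \eqref{eq:ward}, \eqref{eq:lloyd} and \eqref{eq:open},
\[
 \eta\,\ex_{Q'}\hs{\ind_QG^\Lambda\ind_{Q'}}^2\le\ex_{Q'}\Tr\bigl(\ind_{Q'}\im G^\Lambda\ind_{Q'}\bigr)
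 =\Tr\bigl(\ind_{Q'}\im G^{\Lambda_1}\ind_{Q'}\bigr)\le N .
\]
So the left-hand side is at most $2\min\{X_1^2,N\}$, and \eqref{eq:X1} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general-proof} and Corollary~\ref{cor:escape}]
From now on $\ex$ also averages over $(T,W)$. By stationarity, $p(y)=\eta\,\ex|G(z)(x+y,x)|^2$ does not depend on $x$.

Let $L=4^k$ and $Q'=\{0,\dots,L-1\}^d$. If $x\in Q'$ and $2L\le|y|<8L$, then $x+y$ lies in a cube $Q'+Ln$ with $2\le|n|\le8$. There are fewer than $17^d$ such cubes, and each is at distance greater than $L$ from $Q'$. Summing over $x\in Q'$ and using Lemma~\ref{lem:close}, we obtain
\[
 \sum_{2\cdot4^k\le|y|<8\cdot4^k}p(y)\le C\,\ex\,q(4^k).
\]
These shells cover $\{|y|\ge2\}$. If the $k$th shell meets $\{|y|\ge R\}$, then $w_R(4^k)\ge1/8$. Thus \eqref{eq:main} follows from Corollary~\ref{cor:q}.

Let $J\subset\mathcal I$ be a compact interval, $\ph=\ind_J(H)\delta_0$ and $P=\ind_{\{|x|\ge R\}}$. By Wiener's theorem on Fourier transforms of measures, the limit in Corollary~\ref{cor:escape} exists and equals
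\[
 \ell_R=\|\ph\|^2-\sum_{|y|<R}\sum_{u\in\R}\bigl|\langle\delta_y,\ind_{\{u\}}(H)\ph\rangle\bigr|^2 .
\]
Hence $\ell_R\ge\mu_c(J)$, where $\mu_c$ is the continuous part of the spectral measure $\mu$ of $\delta_0$. The Abel means have the same limit, so by Plancherel's theorem,
\begin{equation}\label{eq:abel}
 \ell_R=\lim_{\eta\downarrow0}2\eta\int_0^\infty e^{-2\eta t}\|Pe^{-itH}\ph\|^2dt
 =\lim_{\eta\downarrow0}\frac\eta\pi\int_\R\|PG(E+i\eta)\ph\|^2dE .
\end{equation}

By \eqref{eq:lloyd} and \eqref{eq:open}, which hold at every energy, the Stieltjes transform of $\ex\mu$ is bounded. So $\ex\mu$ has a density, and almost surely $\mu$ does not charge the endpoints of $J$. By the spectral theorem, it follows that
\[
 \eta\int_{\R\setminus J}\|G(E+i\eta)\ph\|^2dE\to0,\qquad
 \eta\int_{J}\|G(E+i\eta)(\delta_0-\ph)\|^2dE\to0 .
\]
We may therefore replace $\R$ by $J$, and $\ph$ by $\delta_0$, in the last integral of \eqref{eq:abel}. Fatou's lemma and \eqref{eq:main} give $\ex\ell_R\le C_d|J|\eps(R)$. After rescaling, this is Corollary~\ref{cor:escape}.

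Letting $R\to\infty$, we get $\mu_c(J)=0$ almost surely. By stationarity the same holds for every $\delta_x$. The open set $\mathcal I$ is a countable union of compact intervals, so the spectrum in $\mathcal I$ is almost surely pure point.
\end{proof}

\section{Non-summable profiles}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. We use two published results.

The first is the theorem of Simon and Wolff \cite{SW}. Let $A$ be self-adjoint, and let $\mu$ be the spectral measure of a vector $\ph$. If, for Lebesgue almost every $v$, the spectral measure of $\ph$ for $A+v\langle\ph,\cdot\rangle\ph$ is pure point in an open interval $J$, then $\int(u-E)^{-2}\mu(du)<\infty$ for almost every $E\in J$.

The second is a standard norm bound \cite[Theorem~4.4.5]{Vershynin}. There is an absolute constant $K_0$ such that an $n\times n$ matrix with independent entries, uniform on $[-1,1]$, has norm at most $K_0\sqrt n$ with probability at least $1-2e^{-n}$.

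\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \eqref{eq:monotone} and Theorem~\ref{thm:main}, (a) implies (b). Suppose that (a) fails, and put $t_k=\min\{g(2^k),2^{-kd}\}$. Then $t_k>0$, and by Cauchy condensation,
\begin{equation}\label{eq:diverge}
 \sum_k2^{kd}t_k=\infty .
\end{equation}

\textbf{Step 1:} The hopping.

Take a stationary sequence of nested partitions of $\Z^d$ into cubes of side $2^k$, $k\ge0$. It is obtained by shifting the dyadic partitions by a vector whose coordinates are independent uniform $2$-adic integers. For $k\ge1$, cut each cube $B$ of side $2^k$ along the first coordinate into a lower half $B^-$ and an upper half $B^+$. Each half has $n_k=2^{kd-1}$ sites.

Given the partitions, let $A_B$ be independent $B^-\times B^+$ matrices. Each has independent uniform entries in $[-1,1]$, conditioned on $\|A_B\|\le K_0\sqrt{n_k}$. Define
\[
 T(x,y)=T(y,x)=t_kA_B(x,y)\qquad\text{for } x\in B^-,\ y\in B^+ ,
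\]
and set all other entries to zero. A pair of sites is assigned a value at most once, and then $|x-y|<2^k$. So $|T(x,y)|\le g(|x-y|)$. The hopping is stationary, and $\|T\|\le K_0\sum_k2^{-kd/2}$.

Fix $\lambda>0$ and $J$. Suppose that $H=T+\lambda\omega$ is almost surely pure point in $J$. Apply the Simon--Wolff theorem to the variable $\omega_0$. Recall also that a nonzero Herglotz function has nonzero boundary values almost everywhere. By Fubini's theorem, there is $E\in J$ such that almost surely
\[
 u:=G(E+i\eta)\delta_0\longrightarrow u_*\ \text{ in }\ell^2\text{ as }\eta\downarrow0,\qquad u_*(0)\ne0 .
\]
Below, $z=E+i\eta$ and $G=G(z)$.

\textbf{Step 2:} Removing one site.

For $y\ne0$, let $G^y$ be the resolvent at $z$ of the restriction of $H$ to $\Z^d\setminus\{y\}$, extended by zero. Put
\[
 v=G^y\delta_0,\qquad \psi=\delta_y-G^yT\delta_y,\qquad
 \Sigma=z+\langle T\delta_y,G^yT\delta_y\rangle,\qquad a=-\sum_xT(y,x)v(x).
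\]
None of these depends on $\omega_y$. The Schur complement formula gives
\begin{equation}\label{eq:schur}
 G\delta_y=\frac{\psi}{\lambda\omega_y-\Sigma},\qquad u=v+u(y)\psi,\qquad
 u(y)=\frac{a}{\lambda\omega_y-\Sigma},\qquad \im\Sigma=\eta\|\psi\|^2 .
\end{equation}

Let $p=2^{-d-1}/20$. By Step 1 and stationarity, there is $K\ge1$ such that for each site $x$ and all small $\eta$, with probability at least $1-p$,
\begin{equation}\label{eq:good}
 \|G\delta_x\|\le K,\qquad |G(x,x)|\ge1/K,\qquad \lambda|\omega_x|\le K .
\end{equation}
Since $u_*\in\ell^2$, we also have $|u(y)|\le1/(2K^3)$ with probability at least $1-p$, if $|y|$ is large and $\eta$ is small depending on $y$. Combine this with \eqref{eq:good} for $x=0$ and $x=y$. By \eqref{eq:schur}, with probability at least $1-3p$,
\begin{equation}\label{eq:good2}
 \|\psi\|\le K^2,\qquad |\Sigma|\le2K,\qquad \|v\|\le2K,\qquad |v(0)|\ge1/(2K).
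\end{equation}

\textbf{Step 3:} A lower bound on the coupling.

For $k\ge2$, consider the disjoint sets
\[
 D_k=\{y:2^{k-2}<y_1\le2^{k-1},\ 0\le y_i<2^{k-1}\text{ for }i\ge2\},\qquad |D_k|=2^{kd-d-1}.
\]
Let $y\in D_k$, and let $B$ be the cube of side $2^k$ in the partition that contains $0$. With probability at least $2^{-d-1}$, we have $0\in B^-$ and $y\in B^+$. Condition on a partition for which this holds. Then
\[
 a=-t_kA_B(0,y)\,v(0)+a',
\]
where $v$ and $a'$ do not involve the entry $A_B(0,y)$. If $A_B$ were not conditioned on its norm, this entry would be uniform on $[-1,1]$ and independent of everything else. We would then have $|a|\ge t_k|v(0)|/2$ with probability at least $1/2$. The conditioning changes probabilities by at most $2e^{-n_k}$. Hence, for large $k$,
\[
 \pr\bigl(|a|\ge t_k|v(0)|/2\bigr)\ge2^{-d-1}/4=5p .
\]
Together with \eqref{eq:good2}, this shows that the event
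\[
 \mathcal G=\{\|\psi\|\le K^2,\ |\Sigma|\le2K,\ \|v\|\le2K,\ |a|\ge t_k/(4K)\}
\]
has probability at least $2p$. It does not depend on $\omega_y$.

\textbf{Step 4:} Counting resonances.

Take $\eta$ so small that $\eta K^4\le t_k/(8K)$. On $\mathcal G$, the event $|\lambda\omega_y-\re\Sigma|\le t_k/(8K)$ has conditional probability at least $ct_k$, where $c>0$ depends only on $K$ and $\lambda$. When it occurs, \eqref{eq:schur} gives $|u(y)|\ge1$ and
\[
 \|u\|\le2K+K^2|u(y)|\le3K^2|u(y)| .
\]
Letting $\eta\downarrow0$, we conclude that for all large $k$ and all $y\in D_k$,
\[
 \ex\,\frac{|u_*(y)|^2}{\|u_*\|^2}\ge\frac{2pc}{9K^4}\,t_k .
\]
The left-hand sides sum to at most $1$ over $y$. This contradicts \eqref{eq:diverge}.
\end{proof}

\section{Examples}\label{sec:examples}

The following hoppings illustrate the range of Theorem~\ref{thm:main}. In each case $W$ is an arbitrary stationary potential, independent of $\omega$.

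\begin{example}[Logarithmically corrected dipolar hopping]
Let
\[
 T(x,y)=\frac{s(x,y)}{|x-y|^d\log^\gamma(e+|x-y|)}\qquad(x\ne y),
\]
where $s$ is a stationary Hermitian array with $|s(x,y)|\le1$. It may describe an angular dependence, magnetic phases or random signs. The majorant violates \eqref{eq:AM} for every $\gamma$.

If $\gamma>1$, then \eqref{eq:monotone} gives $h_k=O((k+1)^{-\gamma})$. At strong disorder the spectrum is pure point, and the escape probability in Corollary~\ref{cor:escape} is $O((\log R)^{1-\gamma})$. This is the order of the expected number of resonances beyond distance $R$. If $0\le\gamma\le1$, Theorem~\ref{thm:sharp} provides an array $s$ for which localization fails at every disorder. Theorem~\ref{thm:sharp} equally decides profiles with iterated logarithms.
\end{example}

\begin{example}[A dispersion relation in the critical Besov space]
Let $T(x,y)=t(x-y)$, and take $h=|t|$. Then $\|h\|_*<\infty$ if and only if
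\[
 \sum_{k\ge0}2^{kd/2}\Bigl(\sum_{2^k\le|x|<2^{k+1}}|t(x)|^2\Bigr)^{1/2}<\infty .
\]
This says that the symbol of $T$ belongs to the Besov space $B^{d/2}_{2,1}$ on the torus. No pointwise decay rate is required. By the Cauchy--Schwarz inequality, it is enough that $\sum_x|x|^d\log^{1+\beta}(e+|x|)\,|t(x)|^2<\infty$ for some $\beta>0$.
\end{example}

\makeatletter
\def\@currentlabel{1.1}\label{thm:general-proof}
\makeatother

\end{document}
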